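\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\RA}{\mathcal{R}_{\mathcal{A}}}
\newcommand{\MA}{\mathcal{M}_{\mathcal{A}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}^2}
\newcommand{\PGL}{\mathrm{PGL}_3(\mathbb{C})}

\title[Arrangements of 9 Projective Lines]{An Elementary Proof of the Classification of Arrangements of 9 Projective Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Ye states that an arrangement of nine complex projective lines has an irreducible moduli space unless it contains a MacLane arrangement, is a Falk--Sturmfels arrangement, or is one of the arrangements $\A^{\pm\sqrt{-1}}$. We give a short proof from first principles. It uses one count of intersection points and the graph of double points, and it needs neither Hirzebruch's inequality, nor an earlier classification, nor a computer. We then recover the fact that the intersection lattice of at most nine lines determines the fundamental group of the complement.
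\end{abstract}

\maketitle

\section{Introduction}

A \emph{line arrangement} is a finite set $\A=\{L_1,\dots,L_n\}$ of distinct lines in $\CP$. Its complement is denoted by $M(\A)$. A point on at least three of the lines is a \emph{multiple point}, and the \emph{intersection lattice} of $\A$ is determined by the list of concurrent triples of lines. The \emph{realization space} $\RA\subset((\CP)^*)^n$ consists of all $n$-tuples of distinct lines with the same concurrent triples as $(L_1,\dots,L_n)$. The \emph{moduli space} is $\MA=\RA/\PGL$. It is irreducible whenever $\RA$ is.

These spaces are a basic tool for deciding whether the lattice determines the topology of $M(\A)$. In general it does not: Rybnikov \cite{Ryb} found lattice isomorphic arrangements of 13 lines whose complements have different fundamental groups. There is no such pair of at most eight lines, by Garber, Teicher and Vishne \cite{GTV} in the real case and by Nazir and Yoshinaga \cite{NY} in the complex case. Nazir and Yoshinaga also listed the arrangements of nine lines with disconnected moduli spaces, and Ye \cite{Ye} proved that every arrangement of nine lines outside their list has an irreducible moduli space.

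Ye's proof draws on Hirzebruch's inequality \cite{Hir}, on the results of \cite{NY} about simple $C_{\le3}$ arrangements and about eight lines, and on the classification of $9_3$ configurations \cite{Gru}. It leaves the irreducibility of the moduli spaces of these configurations to the reader. Corey and Luber \cite[Proposition 4.3]{CL} later obtained the classification with computer algebra, starting from the catalogue of the 383 simple matroids of rank three on nine elements. In dual form, the essential nine-element lattices also occur in the work of Iampolskaia, Skorobogatov and Sorokin \cite{ISS}, who counted their realizations over finite fields; see also \cite{KKLPW}.

Our purpose is to prove Ye's theorem (Theorem \ref{thm:main}) without these inputs and with all computations included. Two observations keep the argument short. If there is a quadruple point, the five lines missing it have barely enough intersection points, and this dictates the arrangement. If all multiple points are triple, the double points join the lines into cycles, and the cycles dictate the choice of coordinates.

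Several ingredients are borrowed, and we reprove them. Lemma \ref{lem:delete} and the linear argument in Proposition \ref{prop:ten} are due to Nazir and Yoshinaga. Grid coordinates are used in \cite{NY,Ye,ACTY}. The division by highest multiplicity and by number of triple points follows \cite{Ye}, as does the dichotomy in Proposition \ref{prop:ten}, and the count in Lemma \ref{lem:count} appears there for multiplicities at least four. The graph of double points is a classical invariant of configurations, known in design theory as the \emph{leave}. That a leave on nine vertices cannot consist of a $4$-cycle and a $5$-cycle is the exceptional case in a theorem of Colbourn and Rosa \cite{CR}.

Section 2 reduces the problem to arrangements with at least three multiple points on every line, and settles the case of at most eight lines. Section 3 treats nine lines and gives the application to fundamental groups.

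\section{Non-reductive line arrangements}

\begin{Def}[cf.\ \cite{CoL}]
A nonempty arrangement is \emph{non-reductive} if each of its lines contains at least three multiple points.
\end{Def}

The exceptional arrangements are the following; see \cite[Examples 4.3, 5.2 and 5.3]{NY}. We write them in affine coordinates, and use their names up to relabeling and projective transformation.

\begin{eg}[MacLane arrangements]\label{eg:ML}
For $t^2-t+1=0$, take the eight lines
\[x=0,1,t;\qquad y=0,1,t;\qquad y=x;\qquad y=(t-1)x+1.\]
\end{eg}

\begin{eg}[Falk--Sturmfels arrangements]\label{eg:FS}
For $t^2-t-1=0$, take the line at infinity and the eight lines
\[x=0,1;\qquad y=0,1;\qquad x=ty;\qquad x=t(y-1);\qquad x+y=1,\ t+1.\]
\end{eg}

\begin{eg}[$\A^{\pm\sqrt{-1}}$]\label{eg:Ai}
For $t^2=-1$, take the nine lines
\[x=0,1,t;\quad\ y=0,1,t;\quad\ y=x;\quad\ (t-1)x+ty=-1;\quad\ (1-t)x+y=1.\]
\end{eg}

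Suppose that no line of an arrangement joins two given triple points. Then we can send both points to infinity so that their lines become $x=0,1,a$ and $y=0,1,b$, in any prescribed order within each triple. We call these \emph{grid coordinates}.

Irreducibility will always be obtained from the next lemma.

\begin{lemma}\label{lem:family}
Consider an algebraic family of $n$-tuples of lines, parametrized by an irreducible variety $T$, in which every triple that is concurrent in $\A$ has a common point. If every element of $\RA$ is projectively equivalent to a member of the family, then $\RA$ is irreducible.
\end{lemma}

\begin{proof}
The remaining requirements for a member to lie in $\RA$ are that its lines be distinct and that no other triple be concurrent. They define a Zariski open set $T^\circ\subset T$, and $\RA$ is the image of the irreducible variety $\PGL\times T^\circ$.
\end{proof}

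In the proofs below, all case distinctions and labelings depend only on the lattice. A normal form found for $\A$ therefore applies to every element of $\RA$.

\begin{lemma}[{\cite[Lemma 3.2]{NY}}]\label{lem:delete}
Suppose that $L\in\A$ contains $k\le2$ multiple points, and let $\A'=\A\setminus\{L\}$. If $\mathcal{R}_{\A'}$ is irreducible, so is $\RA$.
\end{lemma}

\begin{proof}
The $k$ points are intersection points of $\A'$, so they correspond to $k$ distinct points of each $\B'\in\mathcal{R}_{\A'}$. The pairs consisting of such a $\B'$ and a line through these points form a $\mathbb{CP}^{2-k}$-bundle $T$ over $\mathcal{R}_{\A'}$. Apply Lemma \ref{lem:family}.
\end{proof}

\begin{lemma}\label{lem:count}
Let $\A$ be a non-reductive arrangement of $n\le9$ lines, and let $O$ be a point of multiplicity $m\ge3$. Each line of $\A$ through $O$ contains at least two intersection points of the $n-m$ lines missing $O$. Moreover, $(n,m)$ is $(8,3)$, $(9,3)$ or $(9,4)$.
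\end{lemma}

\begin{proof}
A multiple point other than $O$ is on at most one line through $O$, hence on at least two lines missing $O$. This proves the first claim, and gives
\[2m\le\binom{n-m}{2}.\]
The only solution besides those listed is $(n,m)=(7,3)$. In that case the four lines missing $O$ have six distinct intersection points, and the lines through $O$ are the three diagonals of this complete quadrilateral. We may take the four lines to be $x=0,1$ and $y=0,1$. The diagonals are then $y=x$, $x+y=1$ and the line at infinity, which are not concurrent.
\end{proof}

\begin{prop}\label{prop:eight}
A non-reductive arrangement of at most eight lines is a MacLane arrangement.
\end{prop}

\begin{proof}
By Lemma \ref{lem:count}, there are eight lines and all multiple points are triple. Each line meets seven others, so it has exactly three triple points, and there are eight triple points in all. The lines through one of them, $P$, contain seven. Let $Q$ be the eighth, and take grid coordinates for $P$ and $Q$.

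Each of the other six triple points lies on one of the two lines $D,E$ outside the grid. As $D$ and $E$ have only three triple points each, none of the six lies on both, so all six are vertices of the grid. We may thus assume that $D$ is $y=x$ and that the grid is $x,y\in\{0,1,t\}$. The three vertices on $E$ form the graph of a permutation of $\{0,1,t\}$ without fixed points, and we may label the grid so that it is $0\mapsto1\mapsto t\mapsto0$. Then $E$ is $y=(t-1)x+1$ and $(t-1)t+1=0$, as in Example \ref{eg:ML}.
\end{proof}

\section{Arrangements of 9 lines}

Until Subsection \ref{sub:final}, $\A$ is a non-reductive arrangement of nine lines. By Lemma \ref{lem:count}, the highest multiplicity $m_{\A}$ of its points is $4$ or $3$.

\subsection{The case $m_{\A}=4$}

\begin{prop}\label{prop:four}
If $m_{\A}=4$, then $\A$ contains a MacLane arrangement or is a Falk--Sturmfels arrangement.
\end{prop}

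\begin{proof}
Let $K_1,\dots,K_4$ pass through a quadruple point $O$, and call the other lines $H_1,\dots,H_4,H_\infty$. By a \emph{vertex} we mean an intersection point of the latter five lines. By Lemma \ref{lem:count}, each $K_i$ contains at least two vertices.

Suppose first that three of the five lines meet, say $H_1,H_2,H_3$ at $P$. The vertices are $P$, $H_4\cap H_\infty$, and the six points $H_i\cap H_4$, $H_i\cap H_\infty$ with $i\le3$. These eight points must therefore be distinct, with two on each $K_j$. Let $K_1$ be the one through $P$. It contains none of the last six, since it differs from $H_1,H_2,H_3$. So these six points, $O$ and $P$ are multiple points of $\A\setminus\{K_1\}$, three on each line. By Proposition \ref{prop:eight}, this is a MacLane arrangement.

Otherwise there are ten vertices. Each $K_i$ contains exactly two, because three would involve six lines missing $O$. Thus two vertices remain double points of $\A$. Each of the five lines has four vertices, of which at least three are multiple points of $\A$. We may therefore assume that the two double vertices are $H_1\cap H_3$ and $H_2\cap H_4$. The other eight are
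\[H_i\cap H_\infty\quad\text{and}\quad V_i=H_i\cap H_{i+1},\qquad i\in\mathbb{Z}/4.\]
Number the lines through $O$ so that $H_i\cap H_\infty\in K_i$. The second vertex on $K_i$ is not on $H_i$, so it is $V_{i+1}$ or $V_{i+2}$. If $V_{i+1}\in K_i$, then $V_{i+1}\notin K_{i-1}$, so $V_i\in K_{i-1}$. Hence the same alternative holds for all $i$. Replacing $i$ by $-i$ in the labels of the lines if necessary, we get $V_{i+1}\in K_i$ for all $i$.

Send $H_\infty$ to infinity, so that $K_i$ is parallel to $H_i$. Choose coordinates with $V_1=(1,0)$, $V_2=(0,0)$ and $O=(0,1)$. Then $H_2$ is $y=0$ and $K_2$ is $y=1$, so $V_3=(t,1)$ for some $t$. The other lines are now determined:
\[
\begin{array}{lll}
K_1: x=0,\qquad & K_3: x=t(y-1),\qquad & K_4: x+y=1,\\
H_1: x=1, & H_3: x=ty, & H_4: x+y=t+1.
\end{array}
\]
Finally $V_4=(1,t)$ lies on $K_3$, so $t^2-t=1$. This is Example \ref{eg:FS}.
\end{proof}

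\subsection{The case $m_{\A}=3$}

Each line meets eight others. So it has either four triple points and no double point, or three triple points and two double points. If $k$ lines are of the first kind, the number of triple points is $n_3=9+k/3$. We denote a triple point by listing its lines.

\begin{prop}\label{prop:eleven}
If $n_3\ge11$, then $\A$ contains a MacLane arrangement.
\end{prop}

\begin{proof}
Delete a line with three triple points if $n_3=11$, and any line if $n_3=12$. Eight lines and eight triple points remain. None of these lines can contain more than three of the points, so each contains exactly three. Apply Proposition \ref{prop:eight}.
\end{proof}

\begin{prop}\label{prop:ten}
If $n_3=10$, then $\RA$ is irreducible or $\A$ is one of $\A^{\pm\sqrt{-1}}$.
\end{prop}

\begin{proof}
Exactly three lines $X_1,X_2,X_3$ have four triple points.

If they are concurrent, they contain all $1+3\cdot3$ triple points. As in \cite{NY}, take them to be $x=0$, $x=1$ and the line at infinity, and write the other six lines as $y=m_ix+c_i$. Each remaining concurrency has one of the forms $c_i=c_j$, $m_i+c_i=m_j+c_j$ or $m_i=m_j$. These equations define a linear subspace $T\subset\CC^{12}$, and Lemma \ref{lem:family} applies.

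Suppose that they are not concurrent. For $\{i,j,l\}=\{1,2,3\}$, let $Y_i$ be the third line through $X_j\cap X_l$. Let $S$ be the set of the three lines not yet named. The two triple points of $X_i$ outside $X_j\cup X_l$ divide $S\cup\{Y_i\}$ into two pairs, say $\{Y_i,Z_i\}$ and $S\setminus\{Z_i\}$. We have $Z_i\ne Z_j$, since otherwise two lines of $S$ would pass through $X_i\cap X_j$. This gives nine triple points
\[Y_iX_jX_l,\qquad X_iY_iZ_i,\qquad X_iZ_jZ_l\qquad(i=1,2,3).\]
They include all four on each $X_i$ and all three on each $Z_i$, so the tenth is $Y_1Y_2Y_3$.

Take grid coordinates in which $X_1,Z_3,Z_2$ are $x=0,1,t$ and $Y_1,X_2,X_3$ are $y=0,1,s$. The line $Z_1$ contains $(0,0)$, $(1,1)$ and $(t,s)$, so it is $y=x$ and $s=t$. The line $Y_2$ joins $(0,t)$ to $(t,1)$, and $Y_3$ joins $(0,1)$ to $(1,t)$. Thus
\[Y_2:\ (t-1)x+ty=t^2,\qquad Y_3:\ (1-t)x+y=1.\]
They meet on $Y_1$, so $t^2=-1$. This is Example \ref{eg:Ai}.
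\end{proof}

\begin{prop}\label{prop:nine}
If $n_3=9$, then $\RA$ is irreducible.
\end{prop}

\begin{proof}
Let $\Gamma$ be the graph on the nine lines in which two lines are adjacent when they meet at a double point. Every degree is two, so $\Gamma$ is a disjoint union of cycles. It is not a $4$-cycle together with a $5$-cycle. Indeed, the $20$ pairs with one line in each cycle would meet at triple points, whereas each of the nine triple points accounts for at most two such pairs. So $\Gamma$ contains a triangle or is a $9$-cycle.

\smallskip
(1) \emph{Suppose that $\Gamma$ contains a triangle $X,Y,Z$.} These lines are not concurrent and contain all nine triple points, and each of the other six lines meets each of them at a triple point. Let $P_1,P_2,P_3$ be the triple points on $X$, and $Q_1,Q_2,Q_3$ those on $Y$. Each is on two of the six lines, so we may number them so that the six lines are $L_{ij}=P_iQ_j$, $i\ne j$. Send $Z$ to infinity and take $X,Y$ as axes. Then $P_i=(a_i,0)$ and $Q_j=(0,b_j)$ with $a_i,b_j\ne0$.

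The triple points on $Z$ divide the six lines into three parallel pairs. Here $L_{ij}\parallel L_{rs}$ means $a_ib_s=a_rb_j$, and for distinct lines it requires $i\ne r$ and $j\ne s$. One of the three lines $L_{12},L_{23},L_{31}$ must be paired with one of $L_{21},L_{32},L_{13}$, and such a pair can only have the form $L_{ij},L_{ji}$. So we may assume that $L_{12}\parallel L_{21}$, that is, $a_1b_1=a_2b_2$. There are two ways to pair the other four lines.

If $L_{13}\parallel L_{31}$ and $L_{23}\parallel L_{32}$, the conditions are $a_1b_1=a_2b_2=a_3b_3$. Their solutions are parametrized by $(a_1,a_2,a_3,b_1)\in(\CC^*)^4$.

If $L_{13}\parallel L_{32}$ and $L_{23}\parallel L_{31}$, the conditions are $a_1b_1=a_2b_2$ and $a_1b_2=a_2b_1=a_3b_3$. They imply $a_1^2=a_2^2$. Since $P_1\ne P_2$, they are equivalent to
\[a_2=-a_1,\qquad b_2=-b_1,\qquad b_3=-a_1b_1/a_3,\]
with parameters $(a_1,a_3,b_1)\in(\CC^*)^3$. For either pairing, Lemma \ref{lem:family} applies.

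\smallskip
(2) \emph{Suppose that $\Gamma$ is a $9$-cycle.} Number the lines $L_i$, $i\in\mathbb{Z}/9$, along it. There are nine pairs at each of the distances $2,3,4$, and each such pair belongs to exactly one triple point. The lines of a triple point cut the cycle into three arcs of length at least two, so their distances are $(3,3,3)$, $(2,2,4)$ or $(2,3,4)$. As there are only nine triple points, the nine pairs at distance $4$ exclude the first type. The nine pairs at distance $3$ then exclude the second.

The triple containing $\{i,i+5\}$ is therefore $\{i,i+2,i+5\}$ or $\{i,i+3,i+5\}$. If the first alternative holds for $i$, it also holds for $i+2$, since otherwise $\{i+2,i+5\}$ would lie in two triples. As $2$ generates $\mathbb{Z}/9$, the same alternative holds for all $i$. Reversing the cycle if necessary, we may assume it is the first. The triples are then
\[025,\quad136,\quad247,\quad358,\quad460,\quad571,\quad682,\quad703,\quad814.\]
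Take grid coordinates in which $L_0,L_5,L_2$ are $x=0,1,a$ and $L_3,L_1,L_6$ are $y=0,1,b$. The first eight triples say that $L_7$ is $y=x$, that $L_8$ joins $(1,0)$ to $(a,b)$, and that $L_4$ joins $(0,b)$ to $(a,a)$. Thus
\[L_8:\ b(x-1)=(a-1)y,\qquad L_4:\ (a-b)x=a(y-b).\]
These two lines meet on $L_1$ exactly when
\[0=(a-b)(a+b-1)-ab(1-b)=(a-1)(a-b+b^2).\]
Since $a\ne1$, this says $a=b-b^2$. Lemma \ref{lem:family} applies with the parameter $b\in\CC^*$.
\end{proof}

\subsection{The classification and its application}\label{sub:final}

\begin{thm}[Ye \cite{Ye}]\label{thm:main}
For every arrangement $\A$ of at most nine lines in $\CP$, one of the following holds:
\begin{enumerate}
\item $\RA$, and hence the moduli space $\MA$, is irreducible;
\item $\A$ contains a MacLane arrangement;
\item $\A$ is a Falk--Sturmfels arrangement;
\item $\A$ is one of the arrangements $\A^{\pm\sqrt{-1}}$.
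\end{enumerate}
\end{thm}

\begin{proof}
We use induction on the number of lines, the case of one line being clear. If $\A$ is non-reductive, apply Proposition \ref{prop:eight} or Propositions \ref{prop:four}--\ref{prop:nine}. Otherwise, delete a line with at most two multiple points. At most eight lines remain, so they satisfy (1) or (2). Property (1) passes to $\A$ by Lemma \ref{lem:delete}, and (2) passes to $\A$ trivially.
\end{proof}

For the application we need Randell's lattice-isotopy theorem \cite{Ran}: two arrangements joined by a smooth one-parameter family with constant intersection lattice have diffeomorphic complements. Any two points of an irreducible complex variety are joined by a piecewise smooth path. Hence the diffeomorphism type of the complement is constant on each irreducible subvariety of $\RA$.

\begin{thm}[cf.\ \cite{Ye}]
Lattice isomorphic arrangements $\A$ and $\B$ of at most nine lines have diffeomorphic complements. In particular, $\pi_1(M(\A))\cong\pi_1(M(\B))$.
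\end{thm}

\begin{proof}
Label $\B$ so that $\B\in\RA$. The two arrangements fall under the same case in the proof of Theorem \ref{thm:main}. Projective transformations and complex conjugation preserve both the labeled lattice and the diffeomorphism type of the complement. This settles case (4), and Randell's theorem settles case (1).

In case (2), the proof of Proposition \ref{prop:eight} puts the corresponding MacLane subarrangements of $\A$ and $\B$ into the same labeled normal form, with equal or conjugate values of $t$. So we may assume that they coincide. If there is a ninth line, the positions for it that give an element of $\RA$ form a Zariski open subset of the projective space of lines through a prescribed set of points. This subset is irreducible, so Randell's theorem applies.

In case (3), it suffices to see that the two roots $t$ give projectively equivalent sets of lines, a fact recorded in \cite[Example 5.2]{NY}. In the proof of Proposition \ref{prop:four}, the parameter is characterized by the affine relation $V_3-O=t(V_1-V_2)$. Shifting all indices in $\mathbb{Z}/4$ by one preserves the incidences used there, and
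\[V_4-O=(1,t-1)=(1-t)(V_2-V_3).\]
So the same set of lines also has the normal form with parameter $1-t$, which is the other root.
\end{proof}

\end{document}
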